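\documentclass[12pt,aps,pra,eqsecnum,notitlepage,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ib}{\bar I}

\begin{document}

\title{The Sharp Compactness Bound for Boson Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two models of static, spherically symmetric matter in general relativity. One is the boson star, a standing wave of a self-interacting complex scalar field. The other is the hard star, a ball of perfect fluid in which sound travels at the speed of light. Computations with many particular potentials have suggested that boson stars cannot be made more compact than hard stars. We prove this for every nonnegative potential and every nodeless solution, stable or not. The bound is optimal, because each hard star is a sharp interface limit of boson stars. We deduce that $m(r)/r<2/5$ throughout any such boson star, although the number of its light rings may be arbitrarily large.
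\end{abstract}

\maketitle

\section{Introduction}

A boson star is a self-gravitating standing wave of a complex scalar field (see \cite{Kaup,LP}). The action is $\int(\frac12\mathrm{Scal}-|\nabla\Phi|^2-V(|\Phi|^2))$, and in spherical symmetry one sets
$$ \Phi=e^{i\omega t}\phi(r),\qquad g=-e^{2\nu(r)}dt^2+\frac{dr^2}{a(r)^2}+r^2d\Omega^2,\qquad a^2=1-\frac{2m(r)}{r}. $$
With $X:=\omega^2e^{-2\nu}$, the energy density and the radial pressure are
$$ \rho=X\phi^2+a^2\phi'^2+V(\phi^2),\qquad p=X\phi^2+a^2\phi'^2-V(\phi^2), $$
and the Einstein--Klein--Gordon system reduces to
\begin{gather}
2m'=r^2\rho,\qquad \nu'=\frac{2m+r^3p}{2r(r-2m)},\label{Ein}\\
\frac{a}{r^2e^{\nu}}\left(r^2e^{\nu}a\,\phi'\right)'+X\phi=V'(\phi^2)\,\phi.\label{KG}
\end{gather}
A hard star is a ball of perfect fluid with the stiffest causal equation of state, $\rho=p+2B$ with $B>0$ (see \cite{Chr,FS}). It solves \eqref{Ein} with $m(0)=0$ and
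\begin{equation}\label{hard}
\rho=Z+B,\qquad p=Z-B,\qquad Z=Z_0\,e^{-2(\nu-\nu(0))},\qquad Z_0>B,
\end{equation}
up to the first radius $R$ at which $p=0$. Outside this radius the metric is Schwarzschild, with mass $M=m(R)$. Up to scaling, hard stars form a family with one parameter.

Boson stars are a standard model for horizonless objects which might be mistaken for black holes, and the basic question about them is how large the compactness $m(r)/r$ can be when one is free to choose $V$ (see \cite{CP,CMMO}). Buchdahl's bound $4/9$ \cite{Buch} does not apply, since the pressure is anisotropic and the density need not decrease. Andr\'easson's theorem \cite{And} does apply when $V\ge0$, and gives $24/49$, which is very near the black hole value $1/2$. Other bounds that rest on energy conditions are found in \cite{Bondi,KS}. Computed boson stars stay far below these numbers: the most compact ones have $m/r$ between about $0.35$ and $0.36$ (see e.g.\ \cite{FLP,BB,CMMO,CD,PS}). Hard stars, which are regarded as the extreme case among causal fluids, reach the same range \cite{Lind,KSF,UV}. Bo\v skovi\'c and Barausse \cite{BB} emphasized this agreement and traced it to the effective equation of state of solutions with a thin wall. Their evidence is numerical and asymptotic, and concerns particular potentials. To our knowledge it has not been shown that no other potential does better. In this paper we prove this, and so determine the optimal constant.

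Our only hypothesis on the potential is
\begin{equation}\label{HypV}
V\in C^1([0,\infty)),\qquad V\ge0,\qquad V(0)=0.
\end{equation}
Thus $V$ may have any number of wells, separated by barriers of any height.

\begin{Def}\label{defstar}
A \emph{boson star} is a solution of \eqref{Ein}--\eqref{KG} with $\omega>0$, $\phi\in C^2([0,\infty))$ and $m,\nu\in C^1([0,\infty))$, such that $\phi>0$, $\phi'(0)=m(0)=0$, $2m(r)<r$ for $r>0$, and $\phi\to0$, $m\to M<\infty$ as $r\to\infty$.
\end{Def}

Positivity of $\phi$ is part of the definition, so excited states with nodes are not considered. We set
$$ C_*:=\sup\left\{\frac MR\ :\ M,R\text{ are the mass and radius of a hard star}\right\}. $$
Our main result identifies $C_*$ as the supremum of $m(r)/r$ over all potentials, all boson stars and all radii.

\begin{Th}\label{Th1}\leavevmode
\begin{enumerate}[(i)]
\item (Upper bound) If $V$ satisfies \eqref{HypV}, then every boson star satisfies
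$$ \max_{r>0}\frac{m(r)}{r}<C_*. $$
\item (Lower bound) Given a hard star $(m,\nu)$ of radius $R$, there exist potentials $V_n$ satisfying \eqref{HypV}, smooth and positive on $(0,\infty)$, with $V_n'(0)>0$, and corresponding boson stars $(\phi_n,m_n,\nu_n)$, such that
$$ m_n\to m\ \text{ uniformly on }[0,\infty),\qquad \nu_n'\to\nu'\ \text{ locally uniformly on }[0,R). $$
In particular, $C_*$ cannot be replaced in (i) by a smaller number.
\end{enumerate}
\end{Th}

The difficulty in (i) is the gradient term. It lets the field form domain walls, whose tension squeezes the matter they enclose, and this has no counterpart in a perfect fluid. Following Bondi \cite{Bondi} and Karageorgis and Stalker \cite{KS}, we work with scale invariant quantities. We choose them so that the potential and the gradient term appear only as one-sided terms in a three-dimensional system, whose unforced orbits include the hard stars. This system is monotone in one region of phase space, and there a barrier argument suffices. In the other region monotonicity fails, and we instead slide the family of hard stars against the given solution. This is carried out in section 2.

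For (ii) we use the thin wall picture of Q-balls and soliton stars \cite{Col,FLP,Lynn}. At the surface of the star the effective potential $V(\phi^2)-X\phi^2$ is close to a double well, and the field passes from one well to the other across a layer of vanishing width and vanishing tension. We obtain exact solutions of this kind by the familiar device of prescribing the profile and recovering $V$ from it. The construction occupies section 3.

\subsection*{On Compactness and Light Rings}

The constant $C_*$ is defined by an ordinary differential equation which does not involve $V$. It may be estimated by hand:

\begin{Th}\label{Th2}
We have $\frac13<C_*<\frac25$. Consequently, every boson star with a potential satisfying \eqref{HypV} has $r>\frac52m(r)$ for all $r>0$.
\end{Th}

Hence no choice of nonnegative potential brings a nodeless boson star close to Buchdahl's limit, let alone to a horizon. Numerical integration, which plays no role in our proofs, indicates that $C_*\approx0.36$. The value $0.354$ quoted in \cite{UV,BB} is the compactness of the hard star of largest mass, where the stable branch ends. We make no stability assumption, and we do not decide whether such an assumption lowers the constant to that value.

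A \emph{light ring} is a radius which carries circular null geodesics, that is, a solution of $r\nu'(r)=1$. In contrast with the compactness, the number of light rings obeys no universal bound:

\begin{Cor}\label{Cor}
For every $N$ there are a potential satisfying \eqref{HypV} and a boson star with at least $N$ light rings.
\end{Cor}

Theorem~\ref{Th2} and Corollary~\ref{Cor} are proved in section 4.

\section{Comparison and Upper Bound}

This section contains the proof of Theorem~\ref{Th1}~(i). We first record the monotonicity properties of a boson star. Let $K:=X\phi^2+a^2\phi'^2$. Differentiating $p$ and using \eqref{KG} gives
\begin{equation}\label{TOV}
p'=-2\nu'K-\frac4r\,a^2\phi'^2=X'\phi^2-\left(2\nu'+\frac4r\right)a^2\phi'^2.
\end{equation}

\begin{Lem}\label{mono}
In a boson star, $p>0$ on $[0,\infty)$, $\nu'>0$ on $(0,\infty)$, and $\phi$ is strictly decreasing.
\end{Lem}

\begin{proof}
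Since $\rho>0$, we have $m>0$ for $r>0$. By \eqref{Ein} and \eqref{TOV},
$$ p'+\frac{rK}{a^2}\,p=-\frac{2mK}{r^2a^2}-\frac4r\,a^2\phi'^2<0. $$
The integrating factor $\exp\int_0^r sKa^{-2}\,ds$ is bounded, because $K\le\rho$, $\int r^2\rho\,dr<\infty$ and $a\to1$. If $p\le0$ at some radius, it follows that $p\le-c<0$ for all large $r$. This is incompatible with $|p|\le\rho$ and $M<\infty$. Thus $p>0$, $\nu'>0$ and $X'<0$.

Suppose $\phi'(r_1)>0$. Let $r_0$ be the largest zero of $\phi'$ in $[0,r_1]$, let $c=\phi(r_0)$, and let $r_2>r_1$ be the first radius at which $\phi$ returns to $c$. On $(r_0,r_2)$ we have $\phi>c$, so \eqref{TOV} yields $(p-c^2X)'<0$. But $p-c^2X=a^2\phi'^2-V(c^2)$ at both endpoints, and $\phi'(r_0)=0$, which is a contradiction. Hence $\phi'\le0$. If $\phi$ were constant on an interval, then so would be $X=V'(\phi^2)$, which is impossible.
\end{proof}

We now pass to scale invariant variables. Set
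$$ x=\frac{2m}{r},\qquad y=r^2p,\qquad T=r^2X\phi^2,\qquad G=r^2a^2\phi'^2, $$
$$ J=ra\nu'=\frac{x+y}{2a},\qquad I=J-a,\qquad w=J+a. $$
For the fluid \eqref{hard} we use the same symbols, with $T=r^2Z$ and $G=0$. We call $I$ the \emph{level}. The quantities $a,J,x,y$ are functions of $(I,w)$, and
\begin{equation}\label{alg}
I=\frac{3x+y-2}{2a},\qquad w=\frac{1+a^2+y}{2a},\qquad y=\frac{(w-I)(3w+I)}{4}-1.
\end{equation}
Where $x>0$ and $y\ge0$, we have $J>0$, $-1<I<w$ and $w\ge1$, and $y$ is increasing in $w$ at a fixed level. Define also
\begin{equation}\label{fD}
f:=y-J^2=\tfrac12(w-I)^2-1-I^2,\qquad D:=2T-x-J^2=2T-1-wI.
\end{equation}
Then $\partial_wf=2a$ and $\partial_If=-2J$. Moreover, $f\ge0$ if and only if $w\ge\ell(I):=I+\sqrt{2+2I^2}$, and $\ell'>0$ for $I>-1$.

A dot will denote $d/d\tau=ra\,d/dr$, so that the center is at $\tau=-\infty$. Since $r^2\rho=2(T+G)-y$, equations \eqref{Ein} and \eqref{TOV} become
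\begin{equation}\label{ay}
\dot a=aJ-T-G,\qquad \dot y=2ay-2J(T+G)-4aG.
\end{equation}
Differentiating $2aJ=1-a^2+y$ we find $\dot J=y-J(J+a)+T-G$, and we arrive at the system
\begin{equation}\label{sys}
\dot I=D,\qquad \dot w=f-2G,\qquad \dot T=-2IT+2T\,\frac{\dot\phi}{\phi}.
\end{equation}
For a fluid, \eqref{ay} and \eqref{sys} hold with $G=0$ and without the term in $\dot\phi$. Lemma~\ref{mono} and $V\ge0$ show that a boson star satisfies
\begin{equation}\label{ineq}
G\ge0,\qquad \dot T\le-2IT,\qquad T+G\ge y>0.
\end{equation}
The same is true of a fluid with $B\ge0$, as long as its pressure is positive.

Let $\beta:=\lim_{r\to0}y/T$, which lies in $(0,1]$. As $r\to0$ we have $x\sim(2-\beta)T/3$ and $y\sim\beta T$. Hence $(I,w,T)\to(-1,1,0)$, and
\begin{equation}\label{center}
\frac{w-1}{I+1}\to\frac{3\beta}{4+\beta},\qquad \frac{T}{I+1}\to\frac{6}{4+\beta}.
\end{equation}
In particular $f>0$ and $D>0$ near the center.

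For $0<\beta\le1$, let $\gamma_\beta$ be the orbit of the fluid \eqref{hard} with $Z_0=1$ and $B=1-\beta$. We call $\gamma_1$ the \emph{stiff orbit}; on it $T=y>0$. Near $r=0$, the functions $m/r^3$ and $\nu-\nu(0)$ are smooth in $(\beta,r^2)$ (see \cite{RS}). Thus the quotients in \eqref{center}, evaluated on $\gamma_\beta$, are smooth in $(\beta,I)$ up to $I=-1$.

The \emph{ascent} of $\gamma_\beta$ is the largest initial interval of $\tau$ on which $D>0$ and $y>0$. There we use $I$ as the parameter, and write $w_\beta(I)$, $T_\beta(I)$, $D_\beta(I)$ for $-1<I<E(\beta)$. These functions satisfy
\begin{equation}\label{levelODE}
\frac{dw}{dI}=\frac fD,\qquad \frac{dT}{dI}=-\frac{2IT}{D}.
\end{equation}
If the ascent ends at a point with $y=0$, then $\gamma_\beta$ is a hard star, and by \eqref{alg} its compactness is determined by
\begin{equation}\label{surf}
\Sigma\left(\frac{2M}{R}\right)=E(\beta),\qquad\text{where }\ \Sigma(x):=\frac{3x-2}{2\sqrt{1-x}}.
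\end{equation}
The function $\Sigma$ is increasing on $[0,1)$. At such an endpoint $\dot y=-2JT<0$. So the property that the ascent ends with $y=0<D$ is open in $\beta$, and $E$ is continuous where it holds. It holds for all small $\beta$, with $E(\beta)\to-1$ as $\beta\to0$, because for $\beta=0$ the pressure is negative at small $r>0$. In general $E$ is lower semicontinuous.

\begin{Lem}\label{turn}
If the ascent of $\gamma_\beta$ ends at a point with $D=0$, then $I>0$ and $f<0$ at that point.
\end{Lem}

\begin{proof}
By \eqref{sys}, $\dot D=-I(4T+f)-wD$. At the endpoint $\dot D\le0$, while $4T+f=2x+J^2+y>0$ by \eqref{fD}. Therefore $I\ge0$. The line $\{I=0,\ T=\frac12\}$ is invariant, so $I\neq0$. Finally, at any point with $I>0$ and $f\ge0$ we have $2a^2\ge1+I^2$ and $3x+y>2$, and so
\begin{equation}\label{xy}
x<\tfrac12<y.
\end{equation}
As $T\ge y$, such a point has $D\ge f+y-x>0$.
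\end{proof}

Next we describe the stiff orbit, which spirals around the singular solution of Misner and Zapolsky \cite{MZ}.

\begin{Lem}\label{stiff}
Along $\gamma_1$ the level changes sign infinitely often. The first zero of $f$ occurs during the ascent, at a level $I_s>0$, and $0\le w_1'\le1$ on $(-1,I_s]$.
\end{Lem}

\begin{proof}
On $\gamma_1$ the relation $3a^2+2aI=1+T$ determines $a>0$ and $w$ as smooth functions of $(I,T)$, so \eqref{sys} is a planar system. Since
$$ \frac{d}{d\tau}\left(I^2+2T-\log 2T\right)=-2wI^2, $$
the orbit is global, and by LaSalle's principle it converges to $(I,T)=(0,\frac12)$. The eigenvalues at that point solve $\lambda^2+\sqrt2\lambda+2=0$, so it is a focus. This proves the first claim. It also shows that the ascent ends at a finite time, with $D=0$. By Lemma~\ref{turn}, $f$ vanishes before then.

By \eqref{ay}, $\frac{d}{d\tau}(y-x)=-2Iy-a(y-x)$. Hence $y>x$ on the part of the ascent where $I\le0$. A zero of $f$ on that part would give $y=J^2\le aJ=(x+y)/2$, so $I_s>0$. Together with \eqref{xy}, we have $y>x$ on all of $(-1,I_s]$, and there $w_1'=f/(f+y-x)\in[0,1]$.
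\end{proof}

Put $\bar w(I):=w_1(\min\{I,I_s\})$. This function is $C^1$, because $w_1'(I_s)=0$.

\begin{Lem}\label{barrier}
We have $w\le\bar w(I)$ along every boson star, and along every $\gamma_\beta$ as long as $y>0$.
\end{Lem}

\begin{proof}
Let $\Theta=w-\bar w(I)$. From $0\le\bar w'\le1$ and \eqref{ineq},
$$ \dot\Theta=f-2G-\bar w'\,(2T-1-wI)\le f-\bar w'\,(2y-1-wI)=:F(I,w). $$
We have $F(I,\bar w(I))=0$ for $I\le I_s$, by \eqref{levelODE}. For $I\ge I_s$ we have $F(I,\bar w(I))=f(I,w_1(I_s))\le0$. Therefore $\dot\Theta\le c(\tau)\Theta$ with $c$ continuous, and as $\tau\to-\infty$,
$$ c(\tau)\to\partial_wF(-1,1)=2-\tfrac35\cdot5=-1. $$
Since also $\Theta\to0$ as $\tau\to-\infty$, Gronwall's inequality gives $\Theta\le0$.
\end{proof}

It follows that whenever $f\ge0$ on a boson star, the point $(I,w)$ belongs to
$$ \DD:=\{(I,w)\ :\ -1<I\le I_s,\ \ \ell(I)\le w\le w_1(I)\}. $$
The fluid orbits foliate this region, as we now show.

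\begin{Lem}\label{foliate}
For $0<\beta\le1$ the ascent of $\gamma_\beta$ ends at a finite time, at a point where $y=0$ or $D=0$. On the ascent, $f$ has exactly one zero, at a level $e(\beta)<E(\beta)$. The map $(\beta,I)\mapsto(I,w_\beta(I))$ is a diffeomorphism from $\{0<\beta\le1,\ -1<I\le e(\beta)\}$ onto $\DD$. The function defined on $\DD$ by $\TT(I,w_\beta(I))=T_\beta(I)$ satisfies $\partial_w\TT<0$.
\end{Lem}

\begin{proof}
The first claim is known for $\beta=1$, so let $\beta<1$. On the ascent $w$ is bounded, by Lemma~\ref{barrier}. Thus $I$ is bounded, and $a>1/(2w)$ is bounded below. By \eqref{levelODE}, $T$ decreases for $I>0$, while $dT/dI\le2$ where $I\le0$ and $T\ge1$. So $T$ is bounded. As $T-y=(1-\beta)r^2$, both $r$ and $\tau$ are bounded above, and the first claim follows.

At the end of the ascent $f<0$, by Lemma~\ref{turn} or because $y=0$. At any zero of $f$ on the ascent, $\dot f=-2JD<0$. Hence the zero is unique and $e$ is smooth, with $e(1)=I_s$ and $e(\beta)\to-1$ as $\beta\to0$.

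Let $u=\partial_\beta w_\beta$ and $v=-\partial_\beta T_\beta$. Both are positive near $I=-1$, by \eqref{center}. By \eqref{levelODE},
$$ u'=c_1u+\frac{2f}{D^2}\,v,\qquad v'=c_2v+\frac{2I^2T}{D^2}\,u, $$
with continuous coefficients $c_1,c_2$. As $f\ge0$ up to the level $e(\beta)$, the functions $u$ and $v$ remain positive on $(-1,e(\beta)]$. Differentiating $w_\beta(e(\beta))=\ell(e(\beta))$ gives $e'=u/\ell'>0$. So for each $I\in(-1,I_s]$, the value $w_\beta(I)$ increases from $\ell(I)$ to $w_1(I)$ as $\beta$ runs from $e^{-1}(I)$ to $1$, with positive derivative. Finally $\partial_w\TT=-v/u<0$.
\end{proof}

The ordering of two fluid orbits persists for as long as the upper one has $f\ge0$:

\begin{Lem}\label{order}
Let $0<\beta<\beta_0\le1$. Then
$$ w_\beta(I)<w_{\beta_0}(I),\qquad T_\beta(I)>T_{\beta_0}(I),\qquad D_\beta(I)>0, $$
for $-1<I\le\min\{e(\beta_0),E(\beta)\}$. Moreover, each level in $(-1,I_s]$ is the level of the surface of some hard star.
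\end{Lem}

\begin{proof}
Let $u=w_{\beta_0}-w_\beta$ and $v=T_\beta-T_{\beta_0}$, which are positive near $I=-1$. Writing $f,D,T$ for the values on $\gamma_{\beta_0}$, we have $D_\beta-D=2v+Iu$ and
$$ u'=c_1u+\frac{2f}{DD_\beta}\,v,\qquad v'=c_2v+\frac{2I^2T}{DD_\beta}\,u, $$
where $c_1,c_2$ are continuous as long as $D_\beta>0$. So $u,v>0$ as long as $D_\beta>0$ and $f\ge0$. In this range $D_\beta$ cannot vanish: for $I\le0$ this is Lemma~\ref{turn}, and for $I>0$ we have $D_\beta\ge D>0$.

Now fix $I\in(-1,I_s]$ and take $\beta_0=1$. If $E(\beta)\le I$, the ascent of $\gamma_\beta$ ends with $y=0<D$. Hence the sets $\{E<I\}$ and $\{E>I\}$ are both open in $(0,1]$. The first contains all small $\beta$ and the second contains $1$. So $E(\beta)=I$ for some $\beta$, and this orbit is the required hard star.
\end{proof}

Our last preliminary result compares a boson star with the fluid orbits in the region $f\ge0$.

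\begin{Prop}\label{below}
At every point of a boson star where $f\ge0$, we have $T<\TT(I,w)$.
\end{Prop}

\begin{proof}
By its definition, $\TT$ satisfies $(2\TT-1-wI)\,\partial_I\TT+f\,\partial_w\TT=-2I\TT$. So on any interval where $f\ge0$, the difference $\Delta=T-\TT(I,w)$ satisfies
\begin{equation}\label{Delta}
\dot\Delta=-2(I+\partial_I\TT)\,\Delta+2G\,\partial_w\TT+2T\,\frac{\dot\phi}{\phi}.
\end{equation}
The last two terms are nonpositive. By Lemma~\ref{mono}, the last one does not vanish identically on any interval.

Suppose $f(\tau_1)\ge0$, and let $\tau_2\ge-\infty$ be the infimum of all $\tau$ for which $f\ge0$ on $[\tau,\tau_1]$. Assume first that $\tau_2=-\infty$. The limits in \eqref{center} satisfy $\frac{6}{4+\beta}=\frac32-\frac12\cdot\frac{3\beta}{4+\beta}$, and the quotients are smooth in $(\beta,I)$ on the fluid orbits. Hence $\partial_I\TT\to\frac32$ along the boson star as $\tau\to-\infty$. The coefficient of $\Delta$ in \eqref{Delta} thus tends to $-1$, while $\Delta\to0$. We conclude that $\Delta(\tau_1)<0$.

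If $\tau_2$ is finite, then $f=0$ and $0\le\dot f=-4aG-2JD$ at $\tau_2$. So $D(\tau_2)\le0$. The fluid orbit through the same point $(I,w)$ has $D>0$ there, and hence $\Delta(\tau_2)<0$. By \eqref{Delta}, again $\Delta(\tau_1)<0$.
\end{proof}

We can now prove the upper bound.

\begin{proof}[Proof of Theorem~\ref{Th1}~(i)]
Fix a boson star and a radius $r>0$, and let $I_f$ be the level at that radius. Since $y>0$, \eqref{alg} gives $\Sigma(2m(r)/r)<I_f$. We will find a hard star whose surface has level $I_f$. Then $m(r)/r<C_*$ by \eqref{surf}. This proves (i), because $m(r)/r$ tends to zero at $0$ and at $\infty$ and so attains its maximum. By Lemma~\ref{order} we may assume that $I_f>I_s$.

\medskip
\noindent\textbf{Step 1:} \textit{The final portion of the orbit.}

Let $\tau_f$ be the first time at which the boson star reaches the level $I_f$. Let $\tau_0$ be the last time in $(-\infty,\tau_f]$ at which one of the following holds:
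\begin{equation}\label{cases}
\text{(a) } f\ge0;\qquad\qquad\text{(b) } I\le0\ \text{ and }\ D\le0.
\end{equation}
Such a time exists, since $f>0$ near the center. We have $\tau_0<\tau_f$, since $f\ge0$ implies $I\le I_s$. Put $I_0=I(\tau_0)<I_f$, and
$$ \Ib(\tau):=\max_{[\tau_0,\tau]}I,\qquad \tau_0\le\tau\le\tau_f. $$
On $(\tau_0,\tau_f]$ we have $f<0$, so $\dot w<0$. Also $\dot I>0$ whenever $I\le0$, which implies that $I>0$ whenever $I<\Ib$. The function $\Ib$ is Lipschitz. Its derivative is zero on $\{I<\Ib\}$, and equals $D$ almost everywhere on $\{I=\Ib\}$.

For $0<\beta\le1$, and for those $\tau\in[\tau_0,\tau_f]$ with $\Ib(\tau)\le E(\beta)$, define
$$ \Xi(\tau):=w_\beta(\Ib(\tau))-w(\tau),\qquad \Lambda(\tau):=\log T_\beta(\Ib(\tau))-\log T(\tau). $$

\medskip
\noindent\textbf{Step 2:} \textit{Differential inequalities.}

Suppose $\Ib<E(\beta)$. On the set $\{I<\Ib\}$, \eqref{sys} and \eqref{ineq} give $\dot\Xi\ge|f|>0$ and $\dot\Lambda\ge2I>0$. On the set $\{I=\Ib\}$, let $f_\beta,a_\beta$ denote the values on $\gamma_\beta$ at the level $I$. Then
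\begin{equation}\label{diffs}
f_\beta-f=(a+a_\beta)\,\Xi,\qquad D_\beta-D=2(T_\beta-T)-I\,\Xi,
\end{equation}
and therefore, almost everywhere on that set,
\begin{align*}
\dot\Xi&\ge\frac{f_\beta D}{D_\beta}-f=\frac{(a+a_\beta)D+fI}{D_\beta}\,\Xi+\frac{2|f|\,(T_\beta-T)}{D_\beta},\\
\dot\Lambda&\ge-\frac{2ID}{D_\beta}+2I=\frac{4I(T_\beta-T)-2I^2\,\Xi}{D_\beta}.
\end{align*}
Gronwall's inequality now yields two facts, valid while $\Ib<E(\beta)$.
\begin{enumerate}[(A)]
\item If $\Lambda(\tau_0)>0$ and $\Xi\le0$ on $[\tau_0,\tau_1]$, then $\Lambda>0$ on $[\tau_0,\tau_1]$, and $\Lambda$ is nondecreasing on the part of this interval where $I\ge0$.
\item If $\tau_1<\tau_f$, $\Xi(\tau_1)=0$ and $\Lambda(\tau_1)>0$, then $\Xi>0$ immediately after $\tau_1$.
\end{enumerate}

\medskip
\noindent\textbf{Step 3:} \textit{The comparison at time $\tau_0$.}

If (a) holds in \eqref{cases}, let $\gamma_{\beta_0}$ be the orbit through $(I_0,w(\tau_0))\in\DD$ given by Lemma~\ref{foliate}. Otherwise, let $\beta_0=1$. We claim that for $0<\beta\le\beta_0$:
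\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item If $E(\beta)\le I_0$, then the ascent of $\gamma_\beta$ ends with $y=0<D$. If $E(\beta)>I_0$ and $\Xi(\tau_0)\le0$, then $\Lambda(\tau_0)>0$.
\end{enumerate}
In case (a), this follows from Lemma~\ref{order} and Proposition~\ref{below}, since $I_0\le e(\beta_0)$. In case (b), the first statement follows from Lemma~\ref{turn}. For the second, we use $D_\beta(I_0)>0\ge D(\tau_0)$ and $I_0\le0$ in \eqref{diffs}, and obtain $2(T_\beta-T)>I_0\,\Xi(\tau_0)\ge0$.

\medskip
\noindent\textbf{Step 4:} \textit{Sliding the fluid orbits.}

Define two subsets of $(0,\beta_0]$. We say that $\beta\in S_+$ if $E(\beta)>I_f$, or if $\Xi(\tau)>0$ for some $\tau$ with $\Ib(\tau)<E(\beta)$. We say that $\beta\in S_-$ if the ascent of $\gamma_\beta$ ends with $y=0<D$ at a level $E(\beta)<I_f$, and $\Xi(\tau)<0$ for all $\tau$ with $\Ib(\tau)\le E(\beta)$.

These sets are disjoint. The set $S_+$ is relatively open, because $E$ is lower semicontinuous. So is $S_-$, because its orbits cross $\{y=0\}$ transversally and the strict inequality is imposed on a compact set of times. All small $\beta$ belong to $S_-$, since then $E(\beta)<I_0$. Finally, $\beta_0\in S_+$. Indeed, in case (a) we have $\Xi(\tau_0)=0$ and $I_0<E(\beta_0)$, so (C) and (B) apply. If (a) fails, then $I_0\le0<I_s$ and $w(\tau_0)<\ell(I_0)\le w_1(I_0)$, so $\Xi(\tau_0)>0$.

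By connectedness, there is some $\beta\in(0,\beta_0)$ which belongs to neither set.

\medskip
\noindent\textbf{Step 5:} \textit{Identifying the hard star.}

Fix this $\beta$ and write $E=E(\beta)$. We have $E\le I_f$ because $\beta\notin S_+$, and $E\ge I_0$ by (C) because $\beta\notin S_-$. Let $\tau_e$ be the first time in $[\tau_0,\tau_f]$ at which $I=E$. Since $\beta\notin S_+$, we have $\Xi\le0$ on $[\tau_0,\tau_e)$. By (C) and (A), $\Lambda>0$ on that interval, and then (B) shows that in fact $\Xi<0$ there.

We claim that $D_\beta(E)>0$. This follows from (C) if $E=I_0$, and from Lemma~\ref{turn} if $E\le0$. In the remaining case, $I>0$ just before $\tau_e$, so $\Lambda(\tau_e)>0$ by the monotonicity in (A). Moreover $\Xi(\tau_e)\le0$ and $D(\tau_e)\ge0$. The claim now follows from \eqref{diffs}. Hence the ascent of $\gamma_\beta$ ends with $y=0$.

Suppose that $E<I_f$. The set $\{\Ib=E\}$ is an interval $[\tau_e,\tau']$, possibly a single point, and $I(\tau')=E$. On this interval $\Xi$ is increasing, because $\dot w<0$. At time $\tau'$ the boson star has $y>0$, while $\gamma_\beta$ has $y=0$ at the same level. Thus $\Xi(\tau')<0$. We conclude that $\Xi<0$ on $[\tau_0,\tau']$, so that $\beta\in S_-$, contrary to its choice.

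Therefore $E=I_f$, and $\gamma_\beta$ is a hard star whose surface has level $I_f$.
\end{proof}

\section{Lower Bound}

We turn to part (ii) of Theorem~\ref{Th1}. Fix a hard star of radius $R$ and mass $M$. By scaling we may assume that $Z_0=1$, $\nu(0)=0$ and $p(0)=\beta\in(0,1)$. Let $\eta>0$ be small, and let $0<\eps\le\eta$. Below, $C$ and $c$ denote positive constants which depend only on the hard star. For $s\in[R-\eta,R+\eta]$ we use the profile
$$ \psi(r):=\frac{1}{1+e^{-s/\eps}\cosh(r/\eps)},\qquad\text{for which}\quad \eps\psi'=-\tanh(r/\eps)\,\psi(1-\psi). $$
It is smooth and even, with $\psi''(0)<0$ and $\psi'<0$ for $r>0$. For $r\ge s$ and small $\eps$ we have $\psi'\le-\psi/(4\eps)$, and so
\begin{equation}\label{tail}
\int_r^\infty\psi^2\le\big((s-r)_++2\eps\big)\,\psi(r)^2\qquad\text{for all } r\ge0.
\end{equation}

\begin{Lem}\label{shoot}
If $\eta$ is small, then for all small $\eps$ there is an $s\in(R-\eta,R+\eta)$ with the following property. Let $K=\psi^2e^{-2\nu}+\eps^2a^2\psi'^2$. The system
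\begin{equation}\label{presc}
2m'=r^2(2K-p),\qquad \nu'=\frac{2m+r^3p}{2r(r-2m)},\qquad p'=-2\nu'K-\frac{4\eps^2a^2\psi'^2}{r},
\end{equation}
with $m(0)=\nu(0)=0$ and $p(0)=\beta$, has a smooth solution on $[0,\infty)$ with $2m<r$ for $r>0$ and $0<p<K$. As $\eps\to0$, this solution converges to the hard star in $C^1([0,R-2\eta])$. For $r\ge R-2\eta$ we have $|m-M|\le C\eta$ and $0<\nu'\le Cr^{-2}$.
\end{Lem}

\begin{proof}
In the first two equations of \eqref{presc}, replace $p$ by $\hat p:=\min\{\max\{p,0\},K\}$. For the modified system, $m$ and $\nu$ are increasing, $p$ is decreasing, and $K\le2\psi^2$.

On $[0,R-2\eta]$, $\psi\to1$ with all its derivatives as $\eps\to0$, uniformly in $s$. By continuous dependence, the solution converges there in $C^1$ to the hard star, for which $p>0$ and $K-p=1-\beta>0$. So $0<p<K$ on this interval for small $\eps$.

For $r\ge R-2\eta$ we have $0\le m'\le2r^2\psi^2$, which gives $|m-M|\le C\eta$. Since $2M<R$, for small $\eta$ it follows that $a^2\ge c$, and the solution is global. Consequently, in this range,
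\begin{equation}\label{outer}
0<\nu'\le Cr^{-2},\qquad K\ge c\,\psi^2,\qquad |p'|\le C\psi^2.
\end{equation}
In particular the limit $p(\infty)$ exists, and it depends continuously on $s$.

For $s=R-\eta$, the solution converges to the hard star on compact subsets of $[0,s)$. By \eqref{tail} and \eqref{outer}, $p(\infty)$ then tends to the pressure of the hard star at $R-\eta$, which is positive. For $s=R+\eta$, the solution converges on $[0,R+\eta/2]$ to the solution of the modified system with $\psi\equiv1$. The pressure of the latter is strictly decreasing and vanishes at $R$. So in this case $p(\infty)<0$ for small $\eps$. We may therefore choose $s$ so that $p(\infty)=0$.

For this choice $p>0$ everywhere. By \eqref{tail} and \eqref{outer}, for $r\ge R-2\eta$,
$$ p(r)\le C\int_r^\infty\psi^2\le C\eta\,\psi(r)^2<K(r), $$
provided $\eta$ is small. Hence $\hat p=p$ on $[0,\infty)$, and we have solved \eqref{presc}.
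\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}~(ii)]
Take the solution of Lemma~\ref{shoot}, and set $\phi=\eps\psi$ and $\omega=1/\eps$. Then $K=X\phi^2+a^2\phi'^2$. As $\phi$ is strictly decreasing, we may define $V$ on $(0,\phi(0)^2]$ by
$$ V(\phi(r)^2):=K(r)-p(r)>0. $$
This function is smooth. At the right endpoint this holds because $K-p$ and $\phi^2$ are smooth functions of $r^2$ (see \cite{RS}), and $\phi''(0)<0$. We extend $V$ to a smooth positive function on $(0,\infty)$.

With this potential, the density is $2K-p$ and the radial pressure is $p$, so \eqref{Ein} holds. The third equation in \eqref{presc} is \eqref{TOV}. Substituting $p=K-V(\phi^2)$ in it and dividing by $2\phi'$, we obtain \eqref{KG}.

It remains to examine $V$ near zero. We have $0<V(\phi^2)<K\to0$ as $r\to\infty$, so we set $V(0)=0$. In the same limit $a\to1$, $a'\to0$, $\nu'\to0$, $\phi'/\phi\to-1/\eps$ and $\phi''/\phi\to1/\eps^2$. Moreover $\nu$ has a finite limit. Thus \eqref{KG} gives
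$$ V'(\phi^2)\to X(\infty)+\eps^{-2}>0. $$
Hence $V$ satisfies \eqref{HypV} with $V'(0)>0$, and we have constructed a boson star.

Now let $\eta_n\to0$, and choose $\eps_n$ small enough for each $n$. The convergence asserted in (ii) follows from Lemma~\ref{shoot}. In particular $m_n(R)/R\to M/R$, and the hard star may be chosen with $M/R$ as close to $C_*$ as we wish.
\end{proof}

\section{Compactness and Light Rings}

We conclude with the two consequences stated in the introduction. The explicit bound comes from an estimate on the level.

\begin{Lem}\label{levelbound}
Along every hard star, $T\le\frac9{10}$ and $I\le0.44$.
\end{Lem}

\begin{proof}
Let $\iota=I+1$ and $\theta(\iota)=\frac32\iota-\frac35\iota^2$, so that $\theta'>0$ on $[0,1]$. Define $\Delta=T-\theta(\min\{\iota,1\})$. By \eqref{center}, $\Delta<0$ near the center. Where $I<0$, the inequality $w\ge1$ gives $D\ge2T-\iota$, and hence
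$$ \dot\Delta\le2(1-\iota)T-\theta'\,(2T-\iota)=-\tfrac{6}{25}\,\iota^3+2\,(1-\iota-\theta')\,\Delta. $$
Almost everywhere on $\{I\ge0\}$ we have $\dot\Delta=-2IT\le0$. Therefore $\Delta\le0$ throughout, and $T\le\theta(1)=\frac9{10}$.

On any interval where $I>0$,
$$ \frac{d}{d\tau}\left(T+I^2\right)\le-2IT+2I(2T-1-I)=2I\,(T-1-I)\le0. $$
So $T+I^2\le\frac9{10}$ whenever $I\ge0$. At the first time a given positive level $I$ is reached, $D\ge0$, and thus $2T\ge1+I$. Hence $I+2I^2\le\frac45$, which implies $I\le0.44$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
At the surface of a hard star, $\Sigma(2M/R)=I\le0.44$, whereas $\Sigma(\frac45)=1/\sqrt5>0.44$. Hence $C_*<\frac25$. By Lemmas~\ref{stiff} and~\ref{order}, some hard star has surface level $I_s>0=\Sigma(\frac23)$, and so $C_*>\frac13$. The last assertion follows from Theorem~\ref{Th1}~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
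Since $I=a\,(r\nu'-1)$, the light rings are exactly the zeros of the level. By Lemma~\ref{stiff}, there are radii $r_0<r_1<\dots<r_N$ at which $r\nu'-1$ has alternating signs on the stiff orbit. For $\beta<1$ close to $1$, the orbit $\gamma_\beta$ has the same signs at these radii, and positive pressure on $[0,r_N]$.

This orbit is a hard star. Indeed, as long as $y>0$, Lemma~\ref{barrier} bounds $w$, and hence bounds $I$ and $1/a$. The proof of Lemma~\ref{levelbound} gives $T\le\frac9{10}$ in the same range. So the solution can be continued while $y>0$, and $y=T-(1-\beta)r^2$ must vanish at a finite radius $R>r_N$.

By Theorem~\ref{Th1}~(ii), there is a boson star for which $r\nu'-1$ has the same alternating signs at $r_0,\dots,r_N$. It has at least $N$ light rings.
\end{proof}

\end{document}
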